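\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathabx}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Cryptomorphisms for matroids over hyperfields]{A short proof of the cryptomorphism theorem for matroids over hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Bowler proved that a matroid over a hyperfield can be described equivalently by its circuits, by a Grassmann--Pl\"ucker function, or by a dual pair of signatures. We give a short proof of their theorem which uses only textbook facts about ordinary matroids. In particular, it needs no homotopy theorem. One argument covers weak matroids, strong matroids and a scale of notions in between, and it applies unchanged to tracts.
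\end{abstract}

\maketitle

\section{Introduction}

A linear subspace of $K^E$ is determined by its vectors of minimal support, and also by its Pl\"ucker coordinates. Ordinary, oriented and valuated matroids all have two such descriptions. Baker and Bowler \cite{BB16} explained this uniformly by letting the coefficients lie in a {\bf hyperfield}, a field-like structure in which a sum may have several values. Their theory has a {\bf weak} and a {\bf strong} version, and each rests on the equivalence of three systems of axioms \cite[Theorems 6.17 and 6.18]{BB16}. The purpose of this paper is to prove that equivalence briefly and from scratch.

\subsection{Cryptomorphic axiomatizations}

The three systems concern {\em circuits} with an elimination law, {\em Grassmann--Pl\"ucker functions}, and {\em dual pairs} of mutually orthogonal circuit and cocircuit signatures. Each has one axiom asserting that certain hypersums contain $0$. We bound the number of terms by a parameter $n$, so that $n=3$ is the weak theory and $n=\infty$ is the strong one.

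The proof has three ingredients.
\begin{itemize}
\item A {\em gluing lemma}. Attach a vector to each spanning set of size $r+1$ and to each independent set of size $r-1$ in a matroid of rank $r$. If these vectors have the right supports and are orthogonal for nearby sets, then they form a dual pair. This one lemma produces dual pairs both from Grassmann--Pl\"ucker functions and from circuits.
\item An {\em extension argument}. The Grassmann--Pl\"ucker function of a dual pair is built by starting from a basis and adjoining one element at a time. Each new value is forced, and consistency is a check of two cases.
\item A {\em normal form} for elimination. In a suitable basis, every instance of the elimination law is a list of orthogonality relations.
\end{itemize}

\subsection{Relation to the work of Baker--Bowler and Anderson--Delucchi}

The proof in \cite{BB16}, like its extension to tracts in \cite{BB19}, adapts the work of Anderson and Delucchi \cite{AD12} on phased matroids and refers to that paper for several steps. The longest of these is the construction of a Grassmann--Pl\"ucker function from a dual pair, which occupies four and a half pages of \cite{AD12} and depends on Maurer's homotopy theorem for basis graphs \cite{Mau73}. Here it is replaced by Proposition~\ref{prop:extend}.

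Several other steps are not needed at all. We use no minors, no elimination lemma for non-modular pairs \cite[Lemma 6.14]{BB16}, and no derivation of elimination from the Pl\"ucker relations \cite[Theorem 6.13]{BB16}. The dual Grassmann--Pl\"ucker function is a corollary rather than a tool.

Some ideas are retained from these sources, though no result is assumed. Lemma~\ref{lem:normal} is a graded form of \cite[Theorem 3.8]{BB16}. The two halves of the gluing lemma abstract arguments made for Grassmann--Pl\"ucker functions in \cite[Lemma 4.1 and Proposition 4.3]{AD12}. Dual pairs with a bound $n$ appear in \cite[\S5]{BB16}. Lemma~\ref{lem:matroid} is due to Delucchi \cite{Del11}.

\subsection{Other related work}

Grassmann--Pl\"ucker functions with general coefficients go back to Dress and Wenzel \cite{DW91}. For oriented matroids, the passage from circuits to basis orientations is due to Las Vergnas \cite{LV78} and Lawrence \cite{Law82}. As we recall it, the account in \cite[\S3.5]{BLSWZ} follows Lawrence in arguing by induction on the ground set. We claim no novelty for that idea, which is the one behind Proposition~\ref{prop:extend}.

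Over general coefficients, the proofs known to us go through a homotopy theorem; see \cite[Remark 3.33]{DK26a}. Ding and Kim \cite{DK26b} recently gave a short proof of Maurer's theorem, using the faces of the basis polytope and the simple connectivity of its $2$-skeleton. This simplifies one input to the original argument and leaves the other steps in place. Pendavingh \cite{Pen18} treats weak matroids over skew hyperfields directly, but with ratios attached to adjacent bases in place of a Grassmann--Pl\"ucker function.

\subsection{Structure of the paper}

Section~\ref{sec:hyper} records what we need about hyperfields. Section~\ref{sec:axioms} gives the axioms and states the main theorem and its consequence for duality. All proofs of these results are in Section~\ref{sec:proofs}.

\section{Hyperfields}\label{sec:hyper}

\subsection{Basic definitions}

A {\bf hyperfield} is a set $F$ with a multiplication and a commutative, associative operation $\boxplus$ whose values are non-empty subsets of $F$, subject to the following rules. The set $F^\times=F\setminus\{0\}$ is an abelian group under multiplication, $0x=0$, $0\boxplus x=\{x\}$, and $a(x\boxplus y)=ax\boxplus ay$. For each $x$ there is exactly one element $-x$ with $0\in x\boxplus -x$. It follows that $-x=(-1)x$ and $(-1)^2=1$.

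Call a finite list of elements {\bf null} if it is empty or its hypersum contains $0$. We use only the following immediate properties.
\begin{itemize}
\item (N1) Being null is unaffected by permuting the list, inserting zeros, or multiplying all entries by an element of $F^\times$.
\item (N2) The list $x,y$ is null if and only if $y=-x$. In particular, a null list cannot have exactly one nonzero entry.
\item (N3) $z\in x_1\boxplus\cdots\boxplus x_k$ if and only if $-z,x_1,\dots,x_k$ is null.
\end{itemize}
Properties (N1) and (N2) also hold in the {\bf tracts} of \cite{BB19}. Everything below is therefore valid over a tract, with (N3) taken as the meaning of its left-hand side.

\subsection{Orthogonality}

Fix a finite set $E$. The {\bf support} of $X\in F^E$ is $\ul X=\{e: X(e)\ne0\}$. Vectors $X,Y$ are {\bf orthogonal}, written $X\perp Y$, if the list $(X(e)Y(e))_{e\in E}$ is null. By (N2),
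\begin{equation}\label{eq:two}
\text{if $X\perp Y$ and $\ul X\cap\ul Y=\{a,b\}$, $a\neq b$, then}\quad
\frac{Y(a)}{Y(b)}=-\frac{X(b)}{X(a)}.
\end{equation}
In \cite{BB16} an involution of $F$ may be applied to $Y$ in this definition. To obtain that version of the results, apply the involution to the second member $\cD$ of each dual pair and to the function $\varphi^*$ below.

\section{Matroids over hyperfields}\label{sec:axioms}

Fix a hyperfield $F$ and a {\bf level} $n\in\{3,4,\dots,\infty\}$. We write $A+a$ and $A-a$ for $A\cup\{a\}$ and $A\setminus\{a\}$, and use the same letter for a tuple and its set of entries.

\subsection{Circuit axioms}

Given a family of pairwise incomparable non-empty sets, order the unions of its subfamilies by inclusion. The {\bf height} of such a union $U$ is the greatest length $h$ of a chain $\emptyset=U_0\subsetneq\dots\subsetneq U_h=U$ of unions. Distinct members of the family are {\bf modular} if the height of their union equals their number. Thus two members are modular exactly when their union is inclusion-minimal among unions of two distinct members.

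\begin{defn}
A set $\cC\subseteq F^E$ is an {\bf $F$-circuit set of level $n$} if:
\begin{itemize}
\item (C0) $0\notin\cC$.
\item (C1) $\cC$ is closed under multiplication by $F^\times$.
\item (C2) If $X,X'\in\cC$ and $\ul X\subseteq\ul{X'}$, then $X\in F^\times X'$.
\item (C3)$_n$ Let $0\le k\le n-2$, and let $X,X_1,\dots,X_k\in\cC$ have supports which are modular among the supports of $\cC$, with $\ul X\not\subseteq\bigcup_i\ul{X_i}$. Let $e_1,\dots,e_k\in E$ satisfy $X(e_i)=-X_i(e_i)\ne0$ and $X_j(e_i)=0$ for $j\neq i$. Then some $Z\in\cC$ vanishes at $e_1,\dots,e_k$ and satisfies
\[
Z(f)\in X(f)\boxplus X_1(f)\boxplus\cdots\boxplus X_k(f)\qquad\text{for all }f\in E.
\]
\end{itemize}
\end{defn}

The case $k=0$ is trivial. So (C3)$_3$ is the elimination axiom for modular pairs which defines weak $F$-matroids in \cite{BB16}, and (C3)$_\infty$ is the axiom which defines strong ones.

\subsection{Grassmann--Pl\"ucker functions}

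Let $\varphi:E^r\to F$ be {\bf alternating}: it vanishes on tuples with a repeated entry and changes sign under transpositions. For tuples $I=(x_0,\dots,x_r)$ and $J=(y_1,\dots,y_{r-1})$, each with distinct entries, define $X^\varphi_I,Y^\varphi_J\in F^E$ by
\[
X_I^\varphi(x_i)=(-1)^i\varphi(x_0,\dots,\hat x_i,\dots,x_r),\qquad Y_J^\varphi(e)=\varphi(e,J),
\]
with $X_I^\varphi=0$ outside $I$. Reordering $I$ or $J$ changes these vectors only by a global sign. The relation $X_I^\varphi\perp Y_J^\varphi$ is the Grassmann--Pl\"ucker relation
\[
0\in\bigboxplus_{i=0}^r(-1)^i\varphi(x_0,\dots,\hat x_i,\dots,x_r)\,\varphi(x_i,y_1,\dots,y_{r-1}).
\]

\begin{defn}
A function $\varphi:E^r\to F$ is a {\bf Grassmann--Pl\"ucker function of level $n$} if:
\begin{itemize}
\item (GP1) $\varphi$ is nonzero exactly on the ordered bases of some matroid on $E$.
\item (GP2) $\varphi$ is alternating.
\item (GP3)$_n$ $X_I^\varphi\perp Y_J^\varphi$ whenever $|I\setminus J|\le n$.
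\end{itemize}
Two such functions are {\bf equivalent} if they differ by a factor in $F^\times$. We write $\cC_\varphi$ and $\cD_\varphi$ for the sets of nonzero scalar multiples of the nonzero vectors $X_I^\varphi$ and $Y_J^\varphi$, respectively. (For $r=0$, the function $\varphi$ is a nonzero constant and there are no tuples $J$.)
\end{defn}

\begin{remark}
Levels $3$ and $\infty$ give the weak and strong functions of \cite{BB16}, despite two differences in wording. First, the weak definition there imposes only the relations with $|I\setminus J|=3$. But if $|I\setminus J|\le2$ we may take $I=(a,b,J)$, and the relation holds by (N2). Second, the strong definition replaces (GP1) by $\varphi\not\equiv0$. To recover (GP1), let $\varphi(B),\varphi(B')\neq0$ and $x\in B\setminus B'$. The relation for $I=(x,B')$ and $J=B-x$ has a nonzero term at $x$, hence another at some $y\in B'\setminus B$. Then $\varphi(y,J)\ne0$, which is the basis exchange axiom.
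\end{remark}

\subsection{Dual pairs}

An {\bf $F$-signature} of a matroid $M$ on $E$ is a subset of $F^E$ which satisfies (C0)--(C2) and whose supports are exactly the circuits of $M$.

\begin{defn}
A {\bf dual pair of level $n$} for $M$ is a pair $(\cC,\cD)$ such that:
\begin{itemize}
\item (DP1) $\cC$ is an $F$-signature of $M$.
\item (DP2) $\cD$ is an $F$-signature of $M^*$.
\item (DP3)$_n$ $X\perp Y$ for all $X\in\cC$ and $Y\in\cD$ with $|\ul X\cap\ul Y|\le n$.
\end{itemize}
\end{defn}

\subsection{The main theorem}

\begin{theorem}[Baker--Bowler, for $n=3$ and $n=\infty$]\label{thm:main}
The maps $\varphi\mapsto(\cC_\varphi,\cD_\varphi)$ and $(\cC,\cD)\mapsto\cC$ give bijections, preserving the underlying matroid, between:
\begin{itemize}
\item[(GP)] equivalence classes of Grassmann--Pl\"ucker functions of level $n$ on $E$;
\item[(DP)] matroids on $E$ equipped with a dual pair of level $n$;
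\item[(C)] $F$-circuit sets of level $n$ on $E$.
\end{itemize}
\end{theorem}

\subsection{Duality}

Fix an order on $E$, so that each listing of $E$ has a sign.

\begin{cor}\label{cor:dual}
Let $\varphi$ and $(\cC,\cD)$ correspond under Theorem~\ref{thm:main}.
\begin{enumerate}
\item $\cD$ is an $F$-circuit set of level $n$, with dual pair $(\cD,\cC)$. Its Grassmann--Pl\"ucker function is $\varphi^*(B^*)=\sign(B^*,B)\,\varphi(B)$, where $B^*$ is a tuple of $|E|-r$ distinct elements and $B$ lists the others.
\item $\cD$ consists of the support-minimal vectors among the $W\ne0$ such that $X\perp W$ for all $X\in\cC$ with $|\ul X\cap\ul W|\le n$.
\end{enumerate}
\end{cor}

\section{Proofs}\label{sec:proofs}

Let $M$ be a matroid of rank $r$ on $E$. From now on $I$ denotes a spanning set of size $r+1$ and $J$ an independent set of size $r-1$, ordered when necessary. Let $C_I$ be the unique circuit contained in $I$, and let $D_J$ be the unique cocircuit disjoint from $J$, namely the complement of the hyperplane spanned by $J$. We use the following standard facts \cite[Chapters 1 and 2]{Oxl11}.
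\begin{itemize}
\item (M1) $C_I=\{x: I-x\text{ is a basis}\}$ and $D_J=\{x:J+x\text{ is a basis}\}$. Every circuit and every cocircuit arises in this way. In particular, $C_{J+a+b}\cap D_J=\{a,b\}$ for distinct $a,b\in D_J$.
\item (M2) Any two bases of a flat are joined by a sequence of bases of that flat, each obtained from the last by exchanging one element.
\item (M3) The unions of circuits are the complements of the flats of $M^*$. Hence such a union $U$ has height $|U|-\rk(U)$.
\end{itemize}

\subsection{The gluing lemma}

\begin{lemma}\label{lem:glue}
Suppose we are given a vector $X_I$ with support $C_I$ for every $I$, and a vector $Y_J$ with support $D_J$ for every $J$, such that $X_I\perp Y_J$ whenever $|I\setminus J|\le n$. Then the nonzero multiples of the $X_I$ and of the $Y_J$ form a dual pair of level $n$ for $M$.
\end{lemma}

\begin{proof}
We first show that $Y_J$ and $Y_{J'}$ are proportional if $D_J=D_{J'}$. By (M2) we may assume $|J\setminus J'|=1$. For distinct $a,b\in D_J$ put $I=J+a+b$. Then $|I\setminus J|=2$ and $|I\setminus J'|=3$, so $X_I$ is orthogonal to both vectors. By (M1) and \eqref{eq:two},
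\[
\frac{Y_J(a)}{Y_J(b)}=-\frac{X_I(b)}{X_I(a)}=\frac{Y_{J'}(a)}{Y_{J'}(b)}.
\]
This proves (DP2). The hypothesis is unchanged if we replace $M,I,J$ by $M^*$, $E\setminus J$, $E\setminus I$ and interchange the two families, so (DP1) holds too.

For (DP3)$_n$ it now suffices, given a circuit $C$ and a cocircuit $D$ with a common element $b$, to find $I,J$ with $C_I=C$, $D_J=D$ and $I\setminus J\subseteq C\cap D$. Extend the independent set $C\setminus D$ to a basis $J$ of the hyperplane $E\setminus D$. The set $(C-b)\cup J$ spans $J+b$, so it contains a basis $B$ of $M$ which includes $C-b$. Take $I=B+b$.
\end{proof}

\subsection{From Grassmann--Pl\"ucker functions to dual pairs}

\begin{prop}\label{prop:GPDP}
If $\varphi$ is a Grassmann--Pl\"ucker function of level $n$ with matroid $M$, then $(\cC_\varphi,\cD_\varphi)$ is a dual pair of level $n$ for $M$.
\end{prop}

\begin{proof}
By (M1), $X_I^\varphi$ and $Y_J^\varphi$ have supports $C_I$ and $D_J$, while the vectors attached to non-spanning $(r+1)$-tuples and dependent $(r-1)$-tuples are zero. Choose an order for each $I$ and $J$ and apply Lemma~\ref{lem:glue}.
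\end{proof}

\subsection{From dual pairs to Grassmann--Pl\"ucker functions}

\begin{prop}\label{prop:extend}
Every dual pair $(\cC,\cD)$ of level $n$ for $M$ equals $(\cC_\varphi,\cD_\varphi)$ for a Grassmann--Pl\"ucker function $\varphi$ of level $n$, unique up to equivalence.
\end{prop}

\begin{proof}
Given $J$ and distinct $a,b\in D_J$, take $X\in\cC$ with support $C_{J+a+b}$ and $Y\in\cD$ with support $D_J$. We look for an alternating $\varphi$, nonzero exactly on the ordered bases of $M$, which always satisfies
\begin{equation}\label{eq:pivot}
\frac{\varphi(a,J)}{\varphi(b,J)}=\frac{Y(a)}{Y(b)}=-\frac{X(b)}{X(a)}.
\end{equation}
The last two ratios are equal by \eqref{eq:two}.

Condition \eqref{eq:pivot} says that each $Y_J^\varphi$ lies in $\cD$. It also says that each $X_I^\varphi$ lies in $\cC$: for distinct $a,b\in C_I$ we may order $I$ as $(a,b,J)$, and then $X_I^\varphi(a)=\varphi(b,J)$ and $X_I^\varphi(b)=-\varphi(a,J)$. So \eqref{eq:pivot} is equivalent to $(\cC_\varphi,\cD_\varphi)=(\cC,\cD)$. It implies (GP3)$_n$, because $C_I\cap D_J\subseteq I\setminus J$. It remains to show that \eqref{eq:pivot} has a solution, unique up to a scalar.

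We define $\varphi$ on the ordered bases inside a growing set $S$, in such a way that \eqref{eq:pivot} holds whenever $J+a+b\subseteq S$. Initially $S$ is a basis. There is then no condition to check, and an alternating $\varphi$ is given by one arbitrary value in $F^\times$.

Now adjoin an element $e\notin S$. Each new basis has the form $J+e$ with $J\subseteq S$. Since $S$ is spanning, there is some $f\in D_J\cap S$, and \eqref{eq:pivot} forces
\begin{equation}\label{eq:new}
\varphi(e,J)=\frac{Y(e)}{Y(f)}\,\varphi(f,J),\qquad\text{where $Y\in\cD$ has support $D_J$.}
\end{equation}
By \eqref{eq:pivot} for $S$, this value does not depend on $f$. It is alternating in $J$, so it determines an alternating function on the orderings of $J+e$. By construction, \eqref{eq:pivot} now holds in $S+e$ whenever $e\notin J$.

In the remaining instances we may take $J=(e,K)$ with $K+a+b\subseteq S$. With $X$ supported on $C_{K+e+a+b}$, we must prove
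\begin{equation}\label{eq:goal}
\frac{\varphi(e,a,K)}{\varphi(e,b,K)}=-\frac{X(b)}{X(a)}.
\end{equation}

{\em Case 1: $e\in\ul X$.} Then $K+a+b$ is a basis. The known instances of \eqref{eq:pivot} with $(a,K)$ and $(b,K)$ in place of $J$ give
\[
\frac{\varphi(e,a,K)}{\varphi(b,a,K)}=-\frac{X(b)}{X(e)},\qquad
\frac{\varphi(e,b,K)}{\varphi(a,b,K)}=-\frac{X(a)}{X(e)}.
\]
Dividing the first equation by the second gives \eqref{eq:goal}.

{\em Case 2: $e\notin\ul X$.} Then $a,b\in\ul X\subseteq K+a+b$, so $K+a$ and $K+b$ span the same hyperplane. We may therefore use the same $f$ and $Y$ for both in \eqref{eq:new}, which shows that the left side of \eqref{eq:goal} is $\varphi(f,a,K)/\varphi(f,b,K)$. The set $K+f+a+b$ lies in $S$ and its circuit is again $\ul X$. So this ratio is $-X(b)/X(a)$, by \eqref{eq:pivot} for $S$.

When $S=E$ we have a solution, and every value after the first was forced.
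\end{proof}

\subsection{Circuits and dual pairs}

\begin{lemma}\label{lem:matroid}
An $F$-circuit set $\cC$ of level $n$ is an $F$-signature of a matroid.
\end{lemma}

\begin{proof}
The supports are non-empty and incomparable by (C0) and (C2). Given distinct supports $C,C'$ and an element $e$, we need a support inside $(C\cup C')-e$. Among the pairs of distinct supports inside $C\cup C'$, choose one with minimal union; it is modular. If one of its members avoids $e$, we are done. Otherwise, scale the two vectors to take opposite values at $e$ and apply (C3)$_n$ with $k=1$.
\end{proof}

Let $\cC$ be any $F$-signature of $M$, and let $B$ be a basis. For $e\notin B$, let $X_{B,e}\in\cC$ have support $C_{B+e}$ and value $1$ at $e$. For $b\in B$, define $R_{B,b}\in F^E$ by
\[
R_{B,b}(b)=1,\qquad R_{B,b}=0\text{ on }B-b,\qquad R_{B,b}(e)=-X_{B,e}(b)\text{ for }e\notin B.
\]
Its support is $D_{B-b}$ by (M1). If $Y$ vanishes on $B-b$, then $X_{B,e}\perp Y$ just says that $Y(e)=-X_{B,e}(b)Y(b)$. Hence, for such $Y$,
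\begin{equation}\label{eq:rigid}
X_{B,e}\perp Y\text{ for all }e\notin B\quad\Longrightarrow\quad Y=Y(b)R_{B,b}.
\end{equation}

\begin{lemma}\label{lem:normal}
An $F$-signature $\cC$ of $M$ satisfies {\rm (C3)}$_n$ if and only if $X\perp R_{B,b}$ for all $X\in\cC$, all bases $B$ with $|\ul X\setminus B|\le n-1$, and all $b\in B$.
\end{lemma}

\begin{proof}
Suppose $X,X_1,\dots,X_k$ and $e_1,\dots,e_k$ satisfy the hypotheses of (C3)$_n$, except perhaps modularity. Pick $e_0\in\ul X\setminus\bigcup_i\ul{X_i}$. Let $U$ be the union of the $k+1$ supports, and put $A=U\setminus\{e_0,\dots,e_k\}$. The circuits $\ul{X_i}$ show that $A$ spans $e_1,\dots,e_k$, and then $\ul X$ shows that $A$ spans $e_0$. By (M3), the supports are therefore modular if and only if $A$ is independent. In that case any basis $B\supseteq A$ avoids $e_0,\dots,e_k$, and so
\begin{equation}\label{eq:normal}
\ul X\setminus B=\{e_0,\dots,e_k\},\qquad X_i=-X(e_i)X_{B,e_i}\quad(1\le i\le k).
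\end{equation}
Conversely, given $X$ and $B$ with $|\ul X\setminus B|\le n-1$, use \eqref{eq:normal} to define the $e_i$ and $X_i$. The hypotheses of (C3)$_n$ then hold, including modularity since $A\subseteq B$. So the instances of (C3)$_n$ are exactly the configurations \eqref{eq:normal} with $k+1\le n-1$.

In such a configuration, the requirements on $Z$ outside $B$ are that $Z(e_0)=X(e_0)$ and that $Z$ vanishes at every other element of $E\setminus B$. Exactly one member of $\cC$ meets them, namely $Z=X(e_0)X_{B,e_0}$. By (N3), the requirement on this $Z$ at $b\in B$ is
\[
0\in X(b)\boxplus\bigboxplus_{i=0}^k\bigl(-X(e_i)X_{B,e_i}(b)\bigr),
\]
which is the relation $X\perp R_{B,b}$.
\end{proof}

\begin{prop}\label{prop:CDP}
An $F$-signature $\cC$ of $M$ satisfies {\rm (C3)}$_n$ if and only if there is a dual pair $(\cC,\cD)$ of level $n$. In that case $\cD$ is unique.
\end{prop}

\begin{proof}
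Suppose $(\cC,\cD)$ is such a pair. A vector $Y\in\cD$ with support $D_{B-b}$ meets each $X_{B,e}$ in at most two elements, so $Y=Y(b)R_{B,b}$ by \eqref{eq:rigid}. Thus $\cD$ consists of the nonzero multiples of the $R_{B,b}$ and is determined by $\cC$. Since $\ul X\cap D_{B-b}\subseteq(\ul X\setminus B)+b$, Lemma~\ref{lem:normal} shows that (DP3)$_n$ implies (C3)$_n$.

Conversely, assume (C3)$_n$. Fix $J$ and let $b,b'\in D_J$. Each $X_{J+b',e}$ has at most two elements of its support outside $J+b$, so it is orthogonal to $R_{J+b,b}$ by Lemma~\ref{lem:normal}. By \eqref{eq:rigid} for the basis $J+b'$, the vectors $R_{J+b,b}$ and $R_{J+b',b'}$ are proportional. Let $Y_J$ be any one of the $R_{J+b,b}$, and for each $I$ choose $X_I\in\cC$ with support $C_I$.

Let $|I\setminus J|\le n$. If $C_I$ and $D_J$ are disjoint, then $X_I\perp Y_J$ trivially. Otherwise pick $b\in C_I\cap D_J$. Then $|C_I\setminus(J+b)|\le n-1$, so $X_I\perp R_{J+b,b}$ by Lemma~\ref{lem:normal}, and again $X_I\perp Y_J$. Lemma~\ref{lem:glue} now supplies $\cD$.
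\end{proof}

\subsection{The cryptomorphisms and duality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:GPDP} and~\ref{prop:extend} give the bijection between (GP) and (DP). Lemma~\ref{lem:matroid} and Proposition~\ref{prop:CDP} give the bijection between (DP) and (C).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
(1) The dual pair axioms are symmetric, so we need only verify \eqref{eq:pivot} for $\varphi^*$ and $(\cD,\cC)$. Let $(a,L)$ and $(b,L)$ be ordered bases of $M^*$ with $a\ne b$, and let $J$ list the complement of $L+a+b$. The cocircuit of $M^*$ disjoint from $L$ is $C_{J+a+b}$; let $X\in\cC$ have this support. The listings $(a,L,b,J)$ and $(b,L,a,J)$ have opposite signs, so
\[
\frac{\varphi^*(a,L)}{\varphi^*(b,L)}=-\frac{\varphi(b,J)}{\varphi(a,J)}=\frac{X(a)}{X(b)},
\]
as required.

(2) Every member of $\cD$ is such a vector $W$. The support of any such $W$ meets no circuit in exactly one element, so its complement is a flat and it contains a cocircuit. Hence the minimal supports are exactly the cocircuits. If $\ul W=D_{B-b}$, then $W=W(b)R_{B,b}\in\cD$ by \eqref{eq:rigid}.
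\end{proof}

\end{document}
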